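\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarknonum}{Remark}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\F}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}

\begin{document}

\title{Short proofs of strong and uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\k{e}dra, Libman and Martin determined which semisimple Lie groups are bounded,
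strongly bounded and uniformly bounded. We give a short proof of their theorem
which uses only textbook Lie theory and no cohomology. We also give a short proof
of their theorem on special linear groups over principal ideal domains, with a
better constant.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Following Burago, Ivanov and Polterovich \cite{BIP}, one calls a group
\emph{bounded} if it carries no unbounded conjugation-invariant norm. K\k{e}dra,
Libman and Martin \cite{KLM} introduced two quantitative versions of this
property. The aim of this paper is to give simpler proofs of their two principal
theorems, one on Lie groups and one on special linear groups.

For a subset $S$ of a group $G$, let $\|g\|_S$ be the least number of conjugates
of elements of $S\cup S^{-1}$ whose product is $g$, and put
$\|G\|_S=\sup_g\|g\|_S$. The set $S$ \emph{normally generates} $G$ if every
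$\|g\|_S$ is finite. Suppose that some finite set does so, and let
\[
\Delta_k(G)=\sup\{\|G\|_S : S \text{ normally generates } G,\ |S|\le k\},
\qquad \Delta(G)=\sup_k\Delta_k(G).
\]
Then $G$ is \emph{strongly bounded} if each $\Delta_k(G)<\infty$, and
\emph{uniformly bounded} if $\Delta(G)<\infty$.

\subsection*{Semisimple Lie groups}
As in \cite{KLM}, semisimple Lie groups are real and connected. The following is
\cite[Theorem 1.2]{KLM}.

\begin{theorem}[see Theorem \ref{T:Lie}]\label{T:intro Lie}
Every semisimple Lie group $G$ has a finite normally generating set. Moreover:
\begin{enumerate}[label=(\alph*)]
\item boundedness of $G$ is equivalent to finiteness of its centre $Z$;
\item if $Z$ is finite and some simple factor of $G/Z$ is compact, then $G$ is
bounded and is not strongly bounded;
\item if $Z$ is finite and no simple factor of $G/Z$ is compact, then $G$ is
uniformly bounded.
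\end{enumerate}
\end{theorem}

The deepest part of the original proof is the case of infinite centre. There an
unbounded quasimorphism is produced by comparing continuous, Borel and bounded
cohomology, with the help of results from \cite{AM,CMPS,Monod} among others. We
show instead that a ball in a word norm contains only finitely many central
elements. The reason is that they are values of locally constant functions on
real algebraic sets, and such a function has finite image.

For finite centre, the proof in \cite{KLM} passes to centre-free simple groups by
means of lemmas on quotients, products and finite extensions. It then uses the
Jacobson--Morozov theorem and Kostant's decomposition $G=KNK$. We work in $G$
itself and need none of these tools. A second proof of (c) for linear groups is
given in \cite{KLM2}; it uses the theory of algebraic groups and takes
boundedness from \cite{KLM}.

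\begin{remarknonum}
Several ideas are borrowed. The inverse function argument in Lemma \ref{L:local}
is that of \cite[Lemma 3.4]{KLM} and goes back to van der Waerden \cite{vdW}. The
use of small generators in (b) and of contracted unipotent elements in (c) comes
from \cite{KLM}, and uniform boundedness is deduced from boundedness in
\cite[Theorem 1.2]{KLM2}. Writing an element of a torus as a commutator with a
Weyl reflection is a standard device. Our treatment of the centre adapts an
observation usually attributed to Lusztig (see \cite{Gromov}): flat vector bundles
of given rank over a closed manifold fall into finitely many topological types,
since the variety of representations has finitely many components.
\end{remarknonum}

\subsection*{Special linear groups}
The other result is \cite[Theorem 6.1]{KLM}, which bounds $\Delta_k(\SL(n,R))$ for
a principal ideal domain $R$. We prove it in a stronger form as
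Theorem \ref{T:SL}. Together with the bounded generation theorem of Carter and
Keller \cite{CK}, which is quoted here just as it is in \cite{KLM}, it yields
\cite[Theorem 1.4]{KLM}:

\begin{theorem}[see Corollary \ref{C:integers}]
If $n\ge3$ then $\Delta_k(\SL(n,\B Z))$ is finite for every $k$, whereas
$\Delta(\SL(n,\B Z))=\infty$.
\end{theorem}

The problem is to write an elementary matrix as a short word in the conjugates of
$k$ given normal generators. In \cite{KLM} this is done with $4k(n+1)$ letters, by
calculations with Hessenberg matrices and a separate argument for $n=3$. We do it
with $4(k+1)$ letters, using one commutator identity and the Chinese remainder
theorem.

\begin{remarknonum}
The identity is a coordinate-free version of the double commutator lemma of
\cite{KLM}, and belongs to a classical line of work on normal subgroups of linear
groups. Over any commutative ring, Preusser \cite{Preusser} obtains $E_{1,n}(a_{ij})$
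and $E_{1,n}(a_{ii}-a_{jj})$, $i\neq j$, from $8$ and $24$ conjugates of
$A^{\pm1}$ respectively, where $A=(a_{ij})$; summing over the entries gives words
of length $O(kn^2)$. Trost proved strong boundedness for Chevalley groups by a
compactness argument \cite{Trost1}, and later showed that $\Delta_k(\SL(n,R))$ has
order $nk$ when $R$ is a ring of integers in a global field \cite{Trost2}. The idea
of using a single generator to discard all but finitely many primes occurs in
\cite{Trost2}, where it is applied to congruence subgroups.
\end{remarknonum}

\section{Word norms}

A \emph{conjugation-invariant pseudonorm} on a group $G$ is a function
$\nu\colon G\to[0,\infty)$ with
\[
\nu(1)=0,\qquad \nu(g^{-1})=\nu(g)=\nu(hgh^{-1}),\qquad \nu(gh)\le\nu(g)+\nu(h).
\]
It is a \emph{norm} if it vanishes only at $1$. If $S$ normally generates $G$ then
$\|\cdot\|_S$ is such a norm, and every $\nu$ as above satisfies
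\begin{equation}\label{E:Lipschitz}
\nu(g)\le \|g\|_S\cdot\sup_{s\in S}\nu(s).
\end{equation}
We write $B_S(m)=\{g:\|g\|_S\le m\}$ for any $S\subseteq G$, and omit the braces when
$S=\{s\}$. The commutator $[g,h]=ghg^{-1}h^{-1}$ is a product of two conjugates of
$g^{\pm1}$, and also of two conjugates of $h^{\pm1}$.

\section{Semisimple Lie groups}

In this section $G$ is a semisimple Lie group of dimension $d$ with centre $Z$, and
$\F g=\bigoplus_i\F g_i$ is the decomposition of its Lie algebra into simple ideals.
We call $\F g_i$ \emph{compact} if its Killing form is negative definite. We use the
following facts from \cite[Chapters I, IV and VI]{Knapp}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{F:adjoint}
The centre $Z$ is discrete, and $\Ad$ identifies the Lie group $G/Z$ with the identity
component of $\Aut(\F g)$. This is the product of the adjoint groups of the $\F g_i$,
and the $i$th factor is compact exactly when $\F g_i$ is.
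\item\label{F:Cartan}
There is a Cartan decomposition $\F g=\F k\oplus\F p$. The Killing form is negative
definite on $\F k$, and $\ad H$ is diagonalisable over $\B R$ for $H\in\F p$. The
connected subgroup $K$ with Lie algebra $\F k$ satisfies $G=K\exp\F p$, and is compact
if $Z$ is finite \cite[Theorem 6.31]{Knapp}.
\item\label{F:Weyl}
Every maximal abelian subspace $\F a\subseteq\F p$ has a basis $H_1,\dots,H_r$ such that
$\Ad(w_j)H_j=-H_j$ for some $w_j\in K$. Indeed, the restricted roots span $\F a^*$, and
the reflection in each of them is induced by an element of $K$
\cite[Proposition 6.52 and Corollary 6.53]{Knapp}.
\end{enumerate}
By \ref{F:adjoint}, the next statement implies Theorem \ref{T:intro Lie}.

\begin{theorem}\label{T:Lie}
The group $G$ is normally generated by one element, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $G$ is bounded exactly when $Z$ is finite.
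\item If some $\F g_i$ is compact then $\Delta_1(G)=\infty$.
\item If no $\F g_i$ is compact then $\Delta(G)\le 2d\,\|G\|_u$ for some normal
generator $u$ of $G$.
\end{enumerate}
\end{theorem}

We begin by describing the normally generating sets.

\begin{lemma}\label{L:local}
For $S\subseteq G$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S$ normally generates $G$;
\item no $\F g_i$ is fixed pointwise by $\Ad(S)$;
\item $B_S(2d)$ is a neighbourhood of $1$.
\end{enumerate}
In particular, if $X\in\F g$ has a non-zero component in every $\F g_i$, then
$\exp(tX)$ normally generates $G$ for all small $t>0$.
\end{lemma}

\begin{proof}
The elements acting trivially on $\F g_i$ form a proper normal subgroup, so (i)
implies (ii). Since $G$ is connected, (iii) implies (i).

Assume (ii). Consider the span of the vectors $\Ad(x)Y-Y$, where $Y\in\F g$ and $x$ is
conjugate to an element of $S$. It is $\Ad(G)$-invariant, hence an ideal. It meets
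every $\F g_i$ non-trivially, so it is $\F g$. Choose a basis $\Ad(x_j)Y_j-Y_j$,
$1\le j\le d$, from among these vectors. They are the partial derivatives at $0$ of
\[
\B R^d\to G,\qquad (t_1,\dots,t_d)\mapsto [x_1,\exp(t_1Y_1)]\cdots[x_d,\exp(t_dY_d)].
\]
This map takes values in $B_S(2d)$, so the inverse function theorem gives (iii).

The last assertion follows from (ii), because $\Ad(\exp tX)=e^{t\ad X}$ and $\ad X$ is
non-zero on every $\F g_i$.
\end{proof}

The next lemma is a form of Whitney's theorem that a real algebraic set has finitely
many components \cite{Whitney}. To keep the paper self-contained we prove it, by a
standard variant of the critical point count in \cite{Milnor}.

\begin{lemma}\label{L:Whitney}
Let $V\subseteq\B R^N$ be the common zero set of finitely many polynomials. Every locally
constant function on $V$ has finite image.
\end{lemma}

\begin{proof}
Let $P$ be the sum of the squares of the polynomials. Fix an even integer
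$D>\max(\deg P,0)$ and put $F_t=x_1^D+\dots+x_N^D+tP$ for $t>0$. On the critical set of
$F_t$, each $x_i^{D-1}$ agrees with a polynomial of smaller total degree. By induction
on the degree, the polynomial functions on this set are spanned by the monomials with
all exponents less than $D-1$. Since a polynomial can take arbitrary values on a finite
set, $F_t$ has at most $(D-1)^N$ critical points.

A locally constant function with at least $m$ values gives a partition of $V$ into
non-empty closed sets $V_1,\dots,V_m$. Choose disjoint open sets $U_j\supseteq V_j$ in
$\B R^N$. On $V$ the function $F_t$ does not depend on $t$, so we can fix $c$ such that
the compact sets $L_t=\{F_t\le c\}$ all meet every $V_j$. As $t\to\infty$ they decrease
to a subset of $V$, so $L_t\subseteq\bigcup_jU_j$ for some $t$. Then $L_t\cap U_j$ is
compact and non-empty, and therefore $F_t$ attains a minimum on $U_j$. This gives $m$
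critical points, whence $m\le(D-1)^N$.
\end{proof}

\begin{proposition}\label{P:centre}
A product of finitely many conjugacy classes of $G$ contains only finitely many elements
of $Z$.
\end{proposition}

\begin{proof}
Let $s_1,\dots,s_m$ represent the classes, and put
\[
V=\{(a_1,\dots,a_m)\in\Aut(\F g)^m : a_1\Ad(s_1)a_1^{-1}\cdots a_m\Ad(s_m)a_m^{-1}=1\}.
\]
Taking the entries of the $a_j$ and of the $a_j^{-1}$ as coordinates makes $V$ an
algebraic subset of $\End(\F g)^{2m}$. By \ref{F:adjoint}, the subset
$V_0=V\cap\Ad(G)^m$ is open and closed in $V$, and
\[
f(\Ad(x_1),\dots,\Ad(x_m))=x_1s_1x_1^{-1}\cdots x_ms_mx_m^{-1}
\]
is a well-defined continuous function on $V_0$, because the right-hand side depends
only on the cosets $x_jZ$. Since $Z=\ker\Ad$, the image of $f$ is exactly the set of
central elements in the product of the classes. Put $f=1$ on $V\setminus V_0$. As $Z$ is
discrete, $f$ is locally constant, and Lemma \ref{L:Whitney} applies.
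\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lie}]
By Lemma \ref{L:local}, some element $s$ normally generates $G$.

(a) Suppose that $G$ is bounded. Then $G=B_s(m)$ for some $m$. This ball is a finite
union of products of conjugacy classes, so $Z$ is finite by Proposition \ref{P:centre}.

Conversely, suppose that $Z$ is finite, and let $\nu$ be a conjugation-invariant norm.
By \eqref{E:Lipschitz} it is bounded on $B_s(2d)$. Finitely many translates of this
neighbourhood of $1$ cover the compact group $K$, so $M=\sup_K\nu$ is finite. Write a
given $g\in G$ as $k\exp H$ with $k\in K$ and $H\in\F p$. Apply \ref{F:Weyl} to a maximal
abelian subspace of $\F p$ containing $H$, and write $H=\sum_j2t_jH_j$. Then
\[
g=k\prod_{j=1}^r\exp(2t_jH_j)=k\prod_{j=1}^r[\exp(t_jH_j),w_j],
\]
so $\nu(g)\le(2r+1)M\le(2d+1)M$.

(b) Let $\F g_i$ be compact. The negative of its Killing form is an
$\Ad(G)$-invariant inner product, so the operator norm $\nu(g)$ of $\Ad(g)-1$ on $\F g_i$
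is a continuous conjugation-invariant pseudonorm. Fix $g$ with $\nu(g)>0$, and $X$ as in
Lemma \ref{L:local}. For small $t>0$, \eqref{E:Lipschitz} gives
$\nu(g)\le\|g\|_{\exp(tX)}\,\nu(\exp tX)$. The last factor tends to $0$ with $t$, so
$\Delta_1(G)=\infty$.

(c) Apply \ref{F:Cartan} to the non-compact algebra $\F g_i$. We obtain $Y_i\in\F g_i$
such that $\ad Y_i$ has a non-zero real eigenvalue, which we scale to be $1$. Let
$X_i\in\F g_i$ be a corresponding eigenvector, and put $X=\sum_iX_i$ and $Y=\sum_iY_i$.
Then $\Ad(\exp\tau Y)X=e^\tau X$, so the elements $\exp(tX)$ with $t>0$ are all conjugate
to $u=\exp X$. Letting $t\to0$, we see from Lemma \ref{L:local} that $u$ normally
generates $G$, and that $u\in B_S(2d)$ for every normally generating set $S$. Hence
$\|G\|_S\le2d\,\|G\|_u$ by \eqref{E:Lipschitz}.
\end{proof}

\section{Boundedness of $\SL(n,R)$}

\noindent\textbf{Conventions.}
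In this section $R$ is a principal ideal domain, $n\ge3$ and $G=\SL(n,R)$. The standard
basis columns are $e_1,\dots,e_n$. We denote by $\EL$ the set of elementary matrices
$E_{i,j}(x)=1+xe_ie_j^T$, where $i\ne j$ and $x\in R$, and we abbreviate $E_{1,n}(x)$ to
$E(x)$. Thus $E(x+y)=E(x)E(y)$. A row or column is \emph{primitive} if its entries
generate $R$; every row or column is a multiple of a primitive one. A
\emph{transvection} is a matrix $1+v\varphi$, where $v$ is a column, $\varphi$ is a row
and $\varphi v=0$. It lies in $G$ and its inverse is $1-v\varphi$.

\begin{theorem}\label{T:SL}
Suppose that $R$ has infinitely many maximal ideals and that
$\|G\|_{\EL}\le C_n<\infty$. Then
\[
k\le\Delta_k(G)\le4(k+1)\,C_n\qquad\text{for all }k\ge1.
\]
Thus $G$ is strongly bounded and is not uniformly bounded.
\end{theorem}

The upper bound in \cite[Theorem 6.1]{KLM} is the larger number $4k(n+1)C_n$.

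\begin{corollary}\label{C:integers}
Let $\C O$ be the ring of integers of a number field of class number one, for instance
$\B Z$. Then $C=\|\SL(3,\C O)\|_{\EL}$ is finite, and for $n\ge3$ and $k\ge1$,
\[
k\le\Delta_k(\SL(n,\C O))\le4(k+1)(3n-9+C).
\]
\end{corollary}

With the estimate $C\le63$ which \cite{KLM} takes from \cite{CK}, the right-hand side
is at most $4(k+1)(3n+54)$, in place of $4k(n+1)(4n+51)$ in \cite[Corollary 6.2]{KLM}.

\begin{lemma}\label{L:transvection}
If a column $v$ and a row $f$ are primitive and $fv=0$, then $1+xvf$ is conjugate in $G$
to $E(x)$ for all $x\in R$. In particular this holds for $E_{i,j}(x)$.
\end{lemma}

\begin{proof}
Extend $b_1=v$ to a basis $b_1,\dots,b_{n-1}$ of the free module $\ker f$, and choose
$b_n$ with $fb_n=1$. These columns form an invertible matrix $P$. As $n\ge3$, we can
multiply $b_2$ by a unit to arrange that $\det P=1$. Now $Pe_1=v$ and $fP=e_n^T$, so
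$PE(x)P^{-1}=1+xvf$.
\end{proof}

For $A\in G$ and a column $v$, define an ideal of $R$ by
\[
I(A,v)=\{\varphi Av : \varphi\text{ is a row with }\varphi v=0\}.
\]

\begin{lemma}\label{L:commutator}
If $x\in I(A,v)$ then $E(x)\in B_A(4)$.
\end{lemma}

\begin{proof}
Let $x=\varphi Av$ with $\varphi v=0$. Moving a scalar factor from $v$ to $\varphi$, we
may assume that $v$ is primitive. Put $w=Av$. Since $n\ge3$, there is a primitive row $f$
with $fv=fw=0$. The matrix
\[
g=[1+v\varphi,A]=(1+v\varphi)(1-w\varphi A^{-1})\in B_A(2)
\]
satisfies $fg=f$ and $gw=w+xv$. Therefore $B_A(4)$ contains
\[
[g,1+wf]=\bigl(1+(w+xv)f\bigr)(1-wf)=1+xvf,
\]
which is conjugate to $E(x)$ by Lemma \ref{L:transvection}.
\end{proof}

\begin{proposition}\label{P:elementary}
If $S$ normally generates $G$ and $|S|\le k$, then $\EL\subseteq B_S(4k+4)$.
\end{proposition}

\begin{proof}
Taking $\varphi=v_ie_j^T-v_je_i^T$ shows that $I(A,v)$ contains the $2\times2$ minors of
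the matrix with columns $v$ and $Av$. So if these columns are linearly independent modulo
a maximal ideal $\F m$, then $I(A,v)\not\subseteq\F m$.

For each $\F m$, the matrices that are scalar modulo $\F m$ form a proper normal subgroup
of $G$. Hence some $A_{\F m}\in S$ is not scalar modulo $\F m$, and there is a column
$v_{\F m}$ such that $v_{\F m}$ and $A_{\F m}v_{\F m}$ are independent modulo $\F m$.

Let $J$ be any one of the ideals $I(A_{\F m},v_{\F m})$. It is non-zero, so only finitely
many maximal ideals contain it. The Chinese remainder theorem gives a column $v$ with
$v\equiv v_{\F m}\pmod{\F m}$ for all $\F m\supseteq J$. Then
\[
J+\sum_{A\in S}I(A,v)=R,
\]
because no maximal ideal contains the left-hand side. There are at most $k+1$ summands,
so Lemma \ref{L:commutator} gives $E(x)\in B_S(4k+4)$ for all $x\in R$. By
Lemma \ref{L:transvection} the same is true of every $E_{i,j}(x)$.
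\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SL}]
The upper bound follows from Proposition \ref{P:elementary} and \eqref{E:Lipschitz}.

For the lower bound we use the same sets as \cite{KLM}. Let $p_1,\dots,p_k$ generate
distinct maximal ideals, put $r_i=\prod_{j\ne i}p_j$, and let
$S=\{E(r_1),\dots,E(r_k)\}$. The ideals $I(E(r_i),e_n)=r_iR$ add up to $R$. By
Lemmas \ref{L:transvection} and \ref{L:commutator} the normal closure of $S$ contains
$\EL$, so it is $G$. A word of length less than $k$ in the conjugates of $S^{\pm1}$ omits
some $E(r_i)$, and is then congruent to the identity modulo $p_i$. Hence
$\|E(1)\|_S\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:integers}]
The ring $\C O$ is a principal ideal domain with infinitely many maximal ideals. Carter
and Keller \cite{CK} proved that, for each $n\ge3$, every matrix in $\SL(n,\C O)$ is a
product of a bounded number of elementary matrices. So Theorem \ref{T:SL} applies with
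$C_n=\|\SL(n,\C O)\|_{\EL}$. To obtain the stated constant it remains to check that
$C_n\le C_{n-1}+3$ for $n\ge4$.

Given $A\in\SL(n,\C O)$, choose a primitive row $f$ with $fe_1=fAe_1=0$, and a column $z$
with $fz=1$. Let $y$ be $e_1$ or $Ae_1$, and choose a row $\psi$ with $\psi y=1$. Then
$\varphi=\psi+(1-\psi z)f$ satisfies $\varphi y=\varphi z=1$, so $1+(z-y)\varphi$ is a
transvection sending $y$ to $z$. Thus, after multiplication by two transvections, $A$
fixes $e_1$. A third transvection clears the rest of the first row and leaves a matrix in
$\SL(n-1,\C O)$. Every transvection lies in $B_{\EL}(1)$ by Lemma \ref{L:transvection},
and the inequality follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
T.~Austin and C.~C. Moore.
Continuity properties of measurable group cohomology.
\emph{Math. Ann.}, 356:885--937, 2013.

\bibitem{BIP}
D.~Burago, S.~Ivanov and L.~Polterovich.
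Conjugation-invariant norms on groups of geometric origin.
In \emph{Groups of diffeomorphisms}, Adv. Stud. Pure Math. 52, pages 221--250.
Math. Soc. Japan, 2008.

\bibitem{CK}
D.~Carter and G.~Keller.
Bounded elementary generation of $\mathrm{SL}_n(\mathcal O)$.
\emph{Amer. J. Math.}, 105:673--687, 1983.

\bibitem{CMPS}
I.~Chatterji, G.~Mislin, C.~Pittet and L.~Saloff-Coste.
A geometric criterion for the boundedness of characteristic classes.
\emph{Math. Ann.}, 351:541--569, 2011.

\bibitem{Gromov}
M.~Gromov.
Volume and bounded cohomology.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 56:5--99, 1982.

\bibitem{KLM}
J.~K\k{e}dra, A.~Libman and B.~Martin.
Strong and uniform boundedness of groups.
arXiv:1808.01815.

\bibitem{KLM2}
J.~K\k{e}dra, A.~Libman and B.~Martin.
Uniform boundedness for algebraic groups and Lie groups.
arXiv:2202.13885.

\bibitem{Knapp}
A.~W. Knapp.
\emph{Lie groups beyond an introduction}.
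Progress in Mathematics 140. Birkh\"auser, second edition, 2002.

\bibitem{Milnor}
J.~Milnor.
On the Betti numbers of real varieties.
\emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{Monod}
N.~Monod.
\emph{Continuous bounded cohomology of locally compact groups}.
Lecture Notes in Mathematics 1758. Springer, 2001.

\bibitem{Preusser}
R.~Preusser.
Sandwich classification for $GL_n(R)$, $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ revisited.
arXiv:1705.02415.

\bibitem{Trost1}
A.~A. Trost.
Strong boundedness of simply connected split Chevalley groups defined over rings.
arXiv:2004.05039.

\bibitem{Trost2}
A.~A. Trost.
Stability, bounded generation and strong boundedness.
arXiv:2305.11562.

\bibitem{vdW}
B.~L. van der Waerden.
Stetigkeitss\"atze f\"ur halbeinfache Liesche Gruppen.
\emph{Math. Z.}, 36:780--786, 1933.

\bibitem{Whitney}
H.~Whitney.
Elementary structure of real algebraic varieties.
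\emph{Ann. of Math. (2)}, 66:545--556, 1957.

\end{thebibliography}

\end{document}
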